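# A short proof of the capacity scaling law for line-of-sight wireless networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Chung proved that $n$ random nodes in a unit square, linked by line-of-sight channels of wavelength $\lambda$, achieve aggregate throughput $\min\{n,1/\lambda\}^{1-\epsilon}$ under any source–destination pairing. We give a short, self-contained proof. In elliptic coordinates, the Jacobian exactly cancels the path loss in the correlation of two spherical waves. The resulting bound shows that a matched filter suffices at every level of a cooperation hierarchy, so no MIMO capacity estimate is needed.

## 1. Introduction

### Model and theorem

We use the model of Lee and Chung [1]. There are $n$ nodes, placed independently and uniformly in a unit square and then held fixed. In each time slot a node receives the sum of the other nodes' inputs, multiplied by their gains, plus independent $\mathcal{CN}(0,1)$ noise. The gain at distance $d$ is

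$$\sqrt G\,\frac{e^{-2\pi i d/\lambda}}{d},\qquad G=\Theta(1/n),\qquad \lambda=O(n^{-1/2}).$$

Each node has average power at most $P$. Gains are known only at the receiving side.

Given a permutation $\sigma$ of the nodes, each node $s$ sends to $\sigma(s)$ at a common rate. Let $T_\sigma$ be $n$ times the supremum of the achievable common rates, and put

$$m=\min\{n,1/\lambda\}.$$

**Theorem.** *With probability $1-O(n^{-5})$, every permutation $\sigma$ satisfies*

$$T_\sigma\ \ge\ m\,\exp\!\big(-C\sqrt{\ln n\,\ln\ln n}\big),$$

*where $C$ is independent of $n$ and $\lambda$. In particular, $T_\sigma\ge K_\epsilon m^{1-\epsilon}$ for every $\epsilon>0$, with $K_\epsilon>0$ independent of $n$ and $\lambda$.*

The last assertion follows because $m=\Omega(\sqrt n)$. It is Theorem 1 of [1].

An *extended* network has area $n$, constant $G$, and $\lambda=O(1)$. Dividing lengths by $\sqrt n$ turns it into the model above with wavelength $\lambda/\sqrt n$. The theorem therefore also gives throughput $K_\epsilon\min\{n,\sqrt n/\lambda\}^{1-\epsilon}$ for extended networks, which is Theorem 3 of [1].

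### Previous results

Özgür, Lévêque and Tse [4] introduced hierarchical cooperation and obtained throughput $n^{1-\epsilon}$ for independent random phases. Franceschetti, Migliore and Minero [5] showed that wave propagation limits throughput to about diameter divided by wavelength.

The line-of-sight lower bound $m^{1-\epsilon}$ is due to Lee and Chung [1] and, independently, to Özgür, Lévêque and Tse [2], with journal version [3]. Both approaches rest on a lower bound for the MIMO capacity between two separated clusters. In [1, 2], that bound uses the Paley–Zygmund inequality for eigenvalues, an oscillatory integral over four random points, and a concentration argument. It is then inserted into the three-phase scheme of [4].

The proof in [1] also needs trace estimates for the interference covariance, percolation routing at the lowest level, and an optimization of all cluster sizes. The proof in [2] treats three wavelength regimes. It refers to other work for concentration, adjacent clusters and inter-cluster interference.

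### What is new

The contribution is a simpler proof.

* **One integral replaces the MIMO analysis.** Lemma 1 bounds the correlation of two transmitters over any rectangle, regardless of direction. It handles interference from inside and outside a cluster in the same sum. Eigenvalues and determinants are not used.
* **The wavelength enters only once**, in choosing how many nodes transmit together. There is then one linear recurrence, with no wavelength regimes.
* **No network or coding theorem is imported.** The proof uses calculus, the law of large numbers, and the Chernoff and Hoeffding inequalities.

The statement is also slightly stronger than in [1]. The loss factor and failure probability are explicit, and no polynomial lower bound on $\lambda$ is assumed.

Several design ideas are borrowed. The two-phase recursion for all-to-all traffic is due to Özgür and Lévêque [6] and Xie [7]. Niesen, Gupta and Shah [8] used matched filters on quantized observations, and a fixed branching factor, for independent phases. Activating only as many nodes as there are degrees of freedom comes from [1–3]. Two-stage routing is due to Valiant and Brebner [9]. Elliptic coordinates and the van der Corput argument in Lemma 1 are classical.

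For random pairings, [1] quotes an upper bound from [4, 5] that matches $m$ up to logarithms. We do not rederive those logarithms. The appendix, which is independent of the main proof, shows directly that the exponent is optimal.

## 2. Set-up

Throughout, $n$ is large. The notation $f\lesssim g$ means $f=O(g)$, with a constant depending only on the constants of the model. Put

$$L=\ln n,\qquad q=\big\lceil e^{\sqrt{L\ln L}}\big\rceil,\qquad M=q^K,$$

where $K$ is the largest integer with $q^{2K+2}\le m$. Then

$$m/q^4<M^2\le m/q^2,\qquad 1\le K\le\sqrt{L/\ln L}.$$

Rescale the square to $[0,M]^2$. The gain from $u$ to $x$ becomes $\sqrt G\,M\,h(x,u)$, where

$$h(x,u)=\frac{e^{-i\kappa|x-u|}}{|x-u|},\qquad \kappa=\frac{2\pi}{\lambda M}\ge q^2M. \tag{1}$$

Divide the square into unit *tiles*, indexed by $\Lambda=\{0,\dots,M-1\}^2$. Write $\|\cdot\|$ for the maximum norm on indices. Residue classes of indices are taken in both coordinates.

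Points in tiles $a$ and $c$ are at distance between $\|a-c\|-1$ and $\sqrt2(\|a-c\|+1)$. Suppose $r\ge1$ is an integer, $\|c-b\|\le r$, and $\|a-b\|>2r$. Then $r+1\le\frac23\|a-b\|$, so

$$\frac1{3\|a-b\|}\le |h(x,u)|\le\frac3{\|a-b\|}\qquad(x\text{ in tile }c,\ u\text{ in tile }a). \tag{2}$$

For $R\ge q$, a residue class modulo $q$ has at most $9R^2/q^2$ points within distance $R$ of $b$. Hence, if $A\subset\Lambda$ lies in one such class and all its points are at distance at least $q$ from $b$, summing over dyadic shells gives

$$\sum_{a\in A}\|a-b\|^{-2}\lesssim L/q^2. \tag{3}$$

## 3. Two spherical waves are nearly orthogonal

**Lemma 1.** *Let $u,v\in[0,M]^2$ with $\rho=|u-v|\ge1$. For every rectangle $Q\subset[0,M]^2$,*

$$\Big|\int_Q\overline{h(x,u)}\,h(x,v)\,dx\Big|\lesssim\frac{L}{\sqrt{\kappa\rho}}.$$

*Proof.* Identify the plane with $\mathbb C$. Off the segment $[u,v]$, use the elliptic coordinates

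$$x=\frac{u+v}2+\frac{u-v}2\cosh(s+i\theta),\qquad s>0,\quad 0\le\theta<2\pi.$$

Then

$$|x-u|=\tfrac\rho2(\cosh s-\cos\theta),\qquad |x-v|=\tfrac\rho2(\cosh s+\cos\theta).$$

Since $\sinh^2=(\cosh-1)(\cosh+1)$, the Jacobian is

$$\tfrac{\rho^2}4|\sinh(s+i\theta)|^2=|x-u|\,|x-v|.$$

It cancels both denominators. With $\tau=\kappa\rho$, the integral equals

$$\iint \mathbf 1_{\{x\in Q\}}\,e^{-i\tau\cos\theta}\,d\theta\,ds.$$

On $Q$ we have $\rho\cosh s=|x-u|+|x-v|\le3M$, so $s\lesssim L$.

For fixed $s$, the point $x$ traces an ellipse, which meets each side of $Q$ at most twice. Thus $\theta$ ranges over $O(1)$ intervals. The set where $|\sin\theta|<\tau^{-1/2}$ contributes $O(\tau^{-1/2})$. On each of the $O(1)$ remaining intervals, integrate by parts using

$$e^{-i\tau\cos\theta}=\frac1{i\tau\sin\theta}\,\frac{d}{d\theta}e^{-i\tau\cos\theta}.$$

There $1/(\tau\sin\theta)$ has maximum modulus and total variation $O(\tau^{-1/2})$. So the inner integral is $O(\tau^{-1/2})$ for every $s$. ∎

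A *layer* is a family $X=(x_a)_{a\in\Lambda}$ with $x_a$ in tile $a$. For $b\in\Lambda$ and an integer $1\le r\le M$, define

$$\mathcal N(b,r)=\{c\in\Lambda:\|c-b\|\le r\},\qquad \Gamma_{aa'}=\sum_{c\in\mathcal N(b,r)}\overline{h(x_c,x_a)}\,h(x_c,x_{a'}).$$

The set $\mathcal N(b,r)$ consists of between $r^2$ and $9r^2$ tiles, which form a rectangle. Call $X$ *good* if

$$|\Gamma_{aa'}|^2\le C_0\left(\frac{L^2}{\kappa\|a-a'\|}+\frac{r^2L}{\|a-b\|^2\,\|a'-b\|^2}\right) \tag{4}$$

for all $b,r,a,a'$ with $\|a-b\|>2r$, $\|a'-b\|>2r$ and $\|a-a'\|\ge2$. Here $C_0$ is a sufficiently large absolute constant.

**Lemma 2.** *If the $x_a$ are independent and uniform in their tiles, then $X$ is good with probability $1-O(n^{-6})$.*

*Proof.* Fix $b,r,a,a'$ and condition on $x_a,x_{a'}$. The mean of $\Gamma_{aa'}$ is the integral in Lemma 1, with $\rho\ge\|a-a'\|/2\ge1$.

The at most $9r^2$ summands are independent. By (2), each has modulus at most $U=9/(\|a-b\|\,\|a'-b\|)$. Apply Hoeffding's inequality to the real and imaginary parts. Except with probability $n^{-10}$, the sum is within $O(rU\sqrt L)$ of its mean, which gives (4).

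There are at most $M^7\le n^4$ choices of $b,r,a,a'$, so a union bound finishes the proof. ∎

## 4. All-to-all communication between two layers

In this section the positions are fixed. Every active node sends $\pm q/(\sqrt G M)$, and every receiver divides its observation by $q$. A receiver at $x$ then sees

$$Y=\sum_{a\text{ active}}h(x,x_a)\,\xi_a+Z,\qquad \xi_a\in\{\pm1\},\quad Z\sim\mathcal{CN}(0,q^{-2}).$$

In a *round* of length $\ell$, each node of a fixed set sends a $B$-bit message. It uses its own fresh codebook of $2^B$ words, each consisting of $\ell$ independent uniform signs.

We say that delivery is *reliable* if its error probability, over codebooks and noise, tends to zero as $B\to\infty$, uniformly in the messages. The next lemma is the usual random-coding argument.

**Lemma 3.** *Suppose that for each slot of a round a receiver obtains a real number $S$, a fixed function of that slot's inputs and noises. Suppose the sign $\xi$ of one transmitter satisfies*

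$$\mathbb E[\xi S]=\mu>0,\qquad \mathbb E S^2\le V\mu^2.$$

*If $\ell\ge16VB$, the receiver can decode that transmitter's message reliably.*

*Proof.* Choose the codeword with the largest inner product with $(S_1,\dots,S_\ell)$. The pairs $(\xi_j,S_j)$ are i.i.d., with a law that does not depend on the messages. So with probability tending to one,

$$\sum_j\xi_jS_j>\ell\mu/2\qquad\text{and}\qquad\sum_jS_j^2\le2\ell V\mu^2.$$

A wrong codeword is independent of these pairs. By Hoeffding's inequality, its inner product then reaches $\ell\mu/2$ with probability at most $e^{-\ell/(16V)}\le e^{-B}$. Finally, $2^Be^{-B}\to0$. ∎

Let $X=(x_a)$ be a good layer of nodes, and let $X'=(y_b)$ be any layer of nodes. The two layers may share nodes. **Task $k$** is to deliver a separate $B$-bit message from $x_a$ to $y_b$ for every pair with $\|a-b\|\le2q^k$. Task $K$ includes all pairs.

**Proposition 4.** *There is a constant $C_1$ such that, for $1\le k\le K$, task $k$ can be performed reliably in $t_kB$ slots, with only nodes of $X$ transmitting, where*

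$$t_k\le(C_1L^3)^k\,q^{2k+2}.$$

*Proof.* We use induction on $k$.

**Base case.** Use one round for each residue class modulo $5q$ and each offset $p$ with $\|p\|\le2q$. In that round, $x_{b+p}$ sends to $y_b$, for all $b$ in the class with $b+p\in\Lambda$. Messages from a node to itself are omitted. There are $O(q^4)$ rounds.

At $y_b$, the wanted gain $g$ satisfies $|g|\gtrsim1/q$. The other transmitters' indices lie in one class modulo $q$, at distance at least $3q$ from $b$. By (2) and (3),

$$\mathbb E|Y|^2\le|g|^2+O(L/q^2)\lesssim L|g|^2.$$

Lemma 3 applies to $S=\operatorname{Re}(\bar gY)$, with $\mu=|g|^2$ and $V=O(L)$. Hence $t_1\lesssim Lq^4$.

**From $k$ to $k+1$.** Let $r=q^k$, where $1\le k<K$. Call a pair $(a,b)$ *far* if $2r<\|a-b\|\le2qr$. The *relays* of $b$ are the nodes $x_c$ with $c\in\mathcal N(b,r)$. They will record the far transmissions and forward the recordings to $y_b$ using task $k$.

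*Step 1: transmit.* Use one round for each class $\alpha$ modulo $q$ and each class $\beta$ modulo $5qr$. In that round, for every far pair with $a\in\alpha$ and $b\in\beta$, node $x_a$ transmits its message for $y_b$. There are $25q^4r^2$ rounds, and each $b$ takes part in $q^2$ of them.

Distinct members of $\beta$ are at least $5qr$ apart. So each transmitter serves only one $b$, and its index is at distance more than $2r$ from every $b\in\beta$. In particular, the relays of each $b\in\beta$ are silent. They record their observations $Y_c$.

*Step 2: filter.* Fix a round, with set $A$ of transmitting indices, and a far pair $(a,b)$ that it serves. The matched filter for this pair is

$$F=\sum_{c\in\mathcal N(b,r)}\overline{h(x_c,x_a)}\,Y_c=\gamma\,\xi_a+\sum_{a'\in A\setminus\{a\}}\Gamma_{aa'}\xi_{a'}+Z',$$

where $\gamma=\Gamma_{aa}$ and $Z'\sim\mathcal{CN}(0,\gamma/q^2)$. By (2),

$$\gamma\gtrsim\frac{r^2}{\|a-b\|^2}\gtrsim\frac1{q^2}. \tag{5}$$

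At most $8j$ points of $A$ are at distance $jq$ from $a$, so

$$\sum_{a'\in A\setminus\{a\}}\|a-a'\|^{-1}\le 8M/q^2.$$

Now sum (4) over $a'$, using this bound and (3). By (1) and (5),

$$\sum_{a'\in A\setminus\{a\}}|\Gamma_{aa'}|^2\lesssim\frac{L^2M}{\kappa q^2}+\frac{r^2}{\|a-b\|^2}\cdot\frac{L^2}{q^2}\lesssim\frac{L^2}{q^4}+\frac{L^2\gamma}{q^2}\lesssim L^2\gamma^2.$$

This sum includes every interferer in the network. The noise variance is $O(\gamma^2)$ by (5). Therefore

$$\mathbb E[\xi_aF]=\gamma,\qquad \mathbb E|F|^2\lesssim L^2\gamma^2. \tag{6}$$

*Step 3: quantize.* Each relay rounds the real and imaginary parts of $Y_c$ to the nearest point of $n^{-3}\mathbb Z\cap[-2n,2n]$. This takes $O(L)$ bits per slot.

By (2), the noiseless part of $Y_c$ has modulus at most $M^2\le n$. The rounding error is thus at most $n^{-3}+|Z_c|\mathbf 1_{\{|Z_c|>n\}}$, whose root mean square is $O(n^{-3})$.

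Let $\tilde F$ be the filter computed from the rounded values. It has at most $n$ weights, each of modulus at most one. Hence

$$\big(\mathbb E|\tilde F-F|^2\big)^{1/2}=O(n^{-2})\le\gamma/2,$$

since $\gamma\gtrsim q^{-2}\ge1/n$. By (6), Lemma 3 applies to $S=\operatorname{Re}\tilde F$, with $\mu\ge\gamma/2$ and $V=O(L^2)$. So rounds of length $O(L^2B)$ suffice, once $y_b$ has the rounded recordings.

*Step 4: forward.* Over the $q^2$ rounds involving $b$, each relay $x_c$ collects $O(q^2L^3B)$ bits for $y_b$. Since $\|c-b\|\le r$, one run of task $k$ with messages of length $O(q^2L^3B)$ delivers all the recordings. The same run carries the original messages of the pairs with $\|a-b\|\le2r$.

This run uses fresh codebooks and noise, so it is reliable whatever the recordings are. Each $y_b$ then decodes its far messages. The number of decoding steps does not depend on $B$, so the whole procedure is reliable.

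Counting slots gives

$$t_{k+1}\lesssim L^2q^{2k+4}+L^3q^2\,t_k.$$

This closes the induction when $C_1$ is large enough. ∎

Gains are used only in the receive filters. As in [1], a destination uses the gains into the nodes whose observations it collects. The transmission schedule depends only on which tile contains each node.

## 5. Proof of the theorem

**Cover the nodes by good layers.** The mean number of nodes per tile is $\nu=n/M^2\ge q^2$. By Chernoff's inequality, every tile holds between $\nu/2$ and $2\nu$ nodes, except with probability at most $2ne^{-\nu/8}=O(n^{-5})$.

Condition on any assignment of nodes to tiles with this property. The positions remain independent and uniform within their tiles. Let $J\in[\nu,2\nu]$ be the largest number of nodes in a tile.

List the nodes of each tile by label, repeating the list cyclically. For $1\le j\le J$, let layer $j$ consist of the $j$th entry of every list. Each node lies in at least one and at most four layers. By Lemma 2, all $J\le n$ layers are good with probability $1-O(n^{-5})$. Fix such a placement. This event does not involve $\sigma$.

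**Exchange messages between all nodes.** Run task $K$ for each of the $J^2$ ordered pairs of layers. In $J^2t_KB$ slots, every node reliably sends a separate $B$-bit message to every node.

A node transmits in at most $4J$ of these runs. Its energy per active slot is $q^2/(GM^2)\lesssim q^2J$, so its total energy is $O(q^2J^2t_KB)$. Add silent slots to meet the power constraint. The exchange then takes $O(q^2J^2t_KB)$ slots, and it meets the constraint for every choice of codebooks.

**Route the permutation.** Each source $s$ splits an $nB$-bit message into $n$ pieces, indexed by the nodes. In a first exchange, $s$ sends piece $v$ to node $v$. In a second exchange, $v$ forwards that piece to $\sigma(s)$. Because $\sigma$ is a permutation, each ordered pair of nodes carries one piece in each exchange.

The error probability, averaged over messages and codebooks, tends to zero as $B\to\infty$. Hence some deterministic codebooks have vanishing average error.

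The two exchanges deliver $n^2B$ bits. Using $J\le2n/M^2$ and $t_K\le(C_1L^3)^Kq^2M^2$, we obtain

$$T_\sigma\gtrsim\frac{n^2}{q^2J^2t_K}\gtrsim\frac{M^2}{q^4(C_1L^3)^K}\ge\frac{m}{q^8(C_1L^3)^K}.$$

The logarithm of the last denominator is $8\ln q+K\ln(C_1L^3)=O(\sqrt{L\ln L})$. ∎

## Appendix. The exponent is optimal

**Proposition 5.** *Let $\sigma$ be a uniformly random permutation, independent of the positions. For every $\epsilon>0$, with probability tending to one, $T_\sigma=O_\epsilon(m\,n^{2\epsilon}L^2)$.*

Together with the theorem, this shows that the capacity under random pairing is $m^{1+o(1)}$.

*Proof.* Constants here may depend on $\epsilon$. Place the network in $[-\frac12,\frac12]^2$ and cut it along the vertical axis. With probability tending to one:

* at least $n/5$ pairs go from left to right;
* all distances between nodes are at least $n^{-2}$;
* at most $2\sqrt n$ nodes have first coordinate in $[0,n^{-1/2}]$.

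The second statement is a union bound. The other two follow from Chebyshev's inequality for binomial and hypergeometric counts.

Let $H$ be the matrix of gains from left to right, with singular values $s_1\ge s_2\ge\cdots$. Every admissible input covariance is at most $nPI$. The cut-set bound [10], which bounds the total rate across a cut by its MIMO capacity, gives

$$T_\sigma/5\le\sum_i\log_2(1+nPs_i^2). \tag{7}$$

Each term is $O(L)$, so $T_\sigma\lesssim nL$. We may therefore assume $\lambda\ge1/n$. Then $\omega=2\pi/\lambda$ satisfies $\sqrt n\lesssim\omega\lesssim n$.

It suffices to approximate $H$ entrywise within $O(n^{-2})$ by a matrix of rank $D\lesssim\omega n^{2\epsilon}L$. Indeed, this gives $\sum_{i>D}s_i^2=O(n^{-2})$, so the right side of (7) is $O(DL+1)$.

Keep exactly the at most $2\sqrt n$ rows whose receivers are within $n^{-1/2}$ of the cut. The other receivers lie in $O(L)$ strips $[w,2w]\times[-\frac12,\frac12]$, with $n^{-1/2}\le w\le\frac12$.

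Fix one strip. Choose a smooth function $\chi$ equal to one on it and supported inside $\Omega=(w/2,3w)\times(-1,1)$, with derivatives of order $p$ of size $O_p(w^{-p})$. For a transmitter $u$ on the left, put

$$\rho=|x-u|,\qquad f_u(x)=\chi(x)\,e^{-i\omega\rho}/\rho.$$

For any smooth amplitude $\psi$,

$$(\Delta+\omega^2)(e^{-i\omega\rho}\psi)=e^{-i\omega\rho}\big(\Delta\psi-2i\omega\,\nabla\rho\cdot\nabla\psi-i\omega\psi/\rho\big).$$

On $\Omega$ we have $\rho\ge w/2$, so each derivative of $\chi$, $\nabla\rho$ or $1/\rho$ costs a factor $O(1/w)$. Also $1/w\lesssim\omega$. Iterating the identity gives

$$|(\Delta+\omega^2)^jf_u|\le C_j\,w^{-1}(\omega/w)^j.$$

Expand $f_u$ in a Fourier series on $\Omega$, and put $\delta(\eta)=w\,\big||\eta|-\omega\big|$. Since $\big|\omega^2-|\eta|^2\big|\ge(\omega/w)\,\delta(\eta)$, the coefficient at frequency $\eta$ is $O_j(\sqrt n\,\delta(\eta)^{-j})$.

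The cells of the frequency lattice have area $\Theta(1/w)$ and diameter $O(1/w)$. Comparing areas, for $z\ge1$ the number of frequencies with $\delta(\eta)\le z$ is

$$O\big(w\,(\omega+z/w)(z/w)\big)=O(\omega z^2).$$

Keep the $O(\omega n^{2\epsilon})$ frequencies with $\delta(\eta)\le n^\epsilon$. They do not depend on $u$, so their number bounds the rank of the approximation on this strip. By dyadic summation, the discarded coefficients total $O_j(n^{3/2+\epsilon(2-j)})$. This is $O(n^{-2})$ for a fixed $j\ge2+4/\epsilon$. Adding the ranks over the strips completes the proof. ∎
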